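\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\hul}{H_{ul}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp regularity for time slicing approximations]{The sharp Sobolev regularity for the time slicing approximation of Feynman path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the approximation of Feynman path integrals by piecewise classical paths. F.~Nicola proved that it converges in the operator norm of $L^2(\rd)$, uniformly in $\hbar$, if the Hessian of the potential is bounded in time with values in the uniformly local Sobolev space $\hul^{d+1}(\rd)$. For potentials with bounded Hessian we find all the exponents $\kappa$ that can replace $d+1$, endpoints included: $\kappa\geq0$ if $d\leq 2$, $\kappa\geq d/2$ if $d=3,4,5$, and $\kappa>d-3$ if $d\geq6$. For fixed $\hbar$ the exact condition is $\kappa>d-3$. In particular a bounded Hessian is sufficient in the plane but not in $\R^3$. The convergence rests on a velocity averaging estimate. The failure at the critical exponent is obtained from an exactly solvable Hamiltonian flow, repeated at many scales.
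\end{abstract}

\maketitle

\section{Introduction}

Let $U(t,s)$ be the propagator of the Schr\"odinger equation
\[
i\hbar\partial_t u=-\tfrac12\hbar^2\Delta u+V(t,x)u,\qquad t\in\R,\quad x\in\rd,
\]
with a real potential $V$ and $0<\hbar\leq1$. Feynman \cite{feynman} proposed to write $U(t,s)$ as a sum over paths. In the rigorous version due to Fujiwara \cite{fujiwara1,fujiwara2} one starts from the operators
\[
E(t,s)f(x)=\frac{1}{(2\pi i(t-s)\hbar)^{d/2}}\int_{\rd}e^{i\hbar^{-1}S(t,s,x,y)}f(y)\,dy,
\]
where $S(t,s,x,y)=\int_s^t\big(\frac12|\dot\gamma|^2-V(\tau,\gamma)\big)d\tau$ is the action of the classical path $\gamma$ with $\gamma(s)=y$, $\gamma(t)=x$. To a subdivision $\Omega:s=t_0<\dots<t_m=t$, with mesh $\omega(\Omega)=\max(t_j-t_{j-1})$, one associates the product
\[
E(\Omega,t,s)=E(t,t_{m-1})\cdots E(t_1,s).
\]
The question is whether $E(\Omega,t,s)\to U(t,s)$ as $\omega(\Omega)\to0$, in the norm $\|\cdot\|$ of bounded operators on $L^2(\rd)$.

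Fujiwara showed that this is so when all the space derivatives of $V$ of order at least $2$ are bounded. Nicola \cite{nicola} obtained the same conclusion, with the same rate, when the second space derivatives belong to $L^\infty(\R;\hul^{d+1}(\rd))$. Here $\hul^\kappa$ is the Kato--Sobolev, or uniformly local Sobolev, space. He suggested that any $\kappa>d$ should be enough, this being the range of the available $L^2$ estimates for oscillatory integrals with a general non-smooth phase \cite{boulk}. In this paper we determine the admissible values of $\kappa$ completely. For real $\kappa\geq0$ we consider the following condition.

\medskip
{\bf Assumption (A$_\kappa$).} {\it $V\in L^1_{loc}(\R\times\rd)$ is real-valued, and its distribution derivatives satisfy}
\[
\partial_x^\alpha V\in L^\infty(\R\times\rd)\cap L^\infty(\R;\hul^\kappa(\rd))\quad\text{for }|\alpha|=2.
\]

Thus (A$_0$) just says that the Hessian is bounded. This makes the classical path unique for small $t-s$, and it follows from the Sobolev condition when $\kappa>d/2$; see also Remark \ref{rem:hessian}.

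\begin{theorem}\label{main}
Suppose that $V$ satisfies {\rm(A$_\kappa$)} with $\kappa>d-3$. There is $\delta>0$ such that $E(t,s)$ is bounded on $L^2(\rd)$ for $0<t-s\leq\delta$, $0<\hbar\leq 1$. Moreover the following holds for $0<t-s\leq T$ and every subdivision $\Omega$ of $[s,t]$ with $\omega(\Omega)\leq\delta$.

{\rm(i)} If $d\leq2$ or $\kappa\geq d/2$, then
\begin{equation}\label{rate}
\|E(\Omega,t,s)-U(t,s)\|\leq C(T)\,\omega(\Omega)(t-s),
\end{equation}
with $C(T)$ independent of $\hbar\in(0,1]$.

{\rm(ii)} In the remaining cases, that is $d=3,4,5$ and $d-3<\kappa<d/2$,
\[
\|E(\Omega,t,s)-U(t,s)\|\leq C(T,\hbar)\,\omega(\Omega)^{5/6}(t-s).
\]
\end{theorem}

Neither restriction on $\kappa$ can be relaxed.

\begin{theorem}\label{sharp}
Let $d\geq3$.

{\rm(i)} Fix $\hbar\in(0,1]$. There are a real $V\in C^\infty(\R\times\rd)$ with
\[
\partial_x^\alpha V\in L^\infty(\R\times\rd)\quad\text{for }2\leq|\alpha|\leq d-1,
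\]
hence satisfying {\rm(A$_{d-3}$)}, and intervals $[s_n,t_n]\subset[0,1]$ with $t_n-s_n\to0$, such that no $E(t_n,s_n)$ is bounded on $L^2(\rd)$.

{\rm(ii)} If $d-3<\kappa<d/2$, there are a potential satisfying {\rm(A$_\kappa$)}, values $\hbar_n\in(0,1]$ and subdivisions $\Omega_n$ of $[0,1]$ with $\omega(\Omega_n)\to0$, such that $\|E(\Omega_n,1,0)\|\to\infty$ when $\hbar=\hbar_n$.
\end{theorem}

The necessary and sufficient conditions on $\kappa$ are therefore as follows.
\[
\begin{array}{l|ccc}
 & d=1,2 & d=3,4,5 & d\geq6\\ \hline
\text{norm convergence for fixed }\hbar & \kappa\geq0 & \kappa>d-3 & \kappa>d-3\\
\text{estimate \eqref{rate}, uniform in }\hbar & \kappa\geq0 & \kappa\geq d/2 & \kappa>d-3
\end{array}
\]
We also learn how much of Fujiwara's hypothesis is needed. For $k\geq2$, the boundedness of $\partial_x^\alpha V$ for $2\leq|\alpha|\leq k$ implies \eqref{rate} if and only if $k\geq d$ (Remark \ref{rem:dini}). Our counterexamples depend on time, and we make no claim of optimality among time-independent potentials.

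The literature on rough potentials that followed \cite{nicola} deals mostly with other approximations: Taylor expansions of the action \cite{nt1}, Trotter products \cite{nt2}, and parametrices for perturbed quadratic Hamiltonians \cite{trapasso}. These works use the Sj\"ostrand class, and \cite{ntbook} gives an account of the subject. Convergence in $L^p$ for smooth potentials is proved in \cite{nicolalp}.

Let us explain the exponent $d-3$. After rescaling to $\hbar=t-s=1$, we add the dyadic frequency components of the potential one at a time. A component of frequency $N$ is smaller than its Hessian by a factor $N^{-2}$. Its contribution to $E(t,s)$ splits into almost orthogonal pieces supported on balls of radius $N$, and a Hilbert--Schmidt bound for each piece costs $N^d$. Finally, the potential enters the action only through integrals along paths, which gains $N^{-1}$. This last fact is a velocity averaging lemma in the sense of \cite{glps} (see \cite{bj} for equations with a force). We prove it with a truncation of the multiplier of Jabin, Lin and Tadmor \cite{jlt}; see also \cite{al}.

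At the regularity of Theorem \ref{sharp}(i) each frequency gives a bounded contribution. A counterexample must therefore saturate these estimates at many scales simultaneously, and an error $N^{-\varepsilon}$ cannot be afforded. For this reason we construct a nonlinear flow whose action satisfies an exact identity. We use first integrals that are logarithmic in the momentum. Integrals of this kind are familiar from the hydrodynamic reductions of the Vlasov and Benney equations; see \cite{pt}. For the related problem of realizing canonical maps approximately by mechanical flows, see \cite{kps}.

Section 2 collects some tools, and Section 3 treats the classical paths and the averaging lemma. Theorem \ref{main} is proved in Section 4. The exactly solvable flow is built in Section 5 and is used in Section 6 to prove Theorem \ref{sharp}.

\section{Preliminary results}

We write $A\lesssim B$ for $A\leq CB$. The norm of a matrix is its operator norm.

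\subsection{Kato--Sobolev spaces and frequency localization}
The norm of $\hul^\kappa(\rd)$ is $\sup_z\|\chi(\cdot-z)g\|_{H^\kappa}$, for a fixed nonzero $\chi\in C_c^\infty(\rd)$. For $r>0$ we put
\[
[g]_r=\sup_{z}\Big(r^{-d}\int_{|x-z|<r}|g|^2dx\Big)^{1/2}.
\]
Fix an even $\phi\in C_c^\infty(\rd)$ with $0\leq\phi\leq1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $P_{\leq\lambda}=\phi(D/\lambda)$ and $P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$. Then, for $\lambda\geq1$,
\begin{equation}\label{LP}
[P_\lambda g]_r\lesssim\min\big\{\|g\|_{L^\infty},\ \lambda^{-\kappa}(1+r^{-d/2})\|g\|_{\hul^\kappa}\big\}.
\end{equation}
For $r=1$ the second bound follows by cutting $g$ into pieces of unit size, and using Plancherel's theorem for the pieces near the given ball and the decay of the kernel of $P_\lambda$ for the others. The general case follows by covering.

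If $W$ has bounded Hessian, $\partial^\beta P_NW$ is the convolution of $P_N\Delta W$ with a kernel of $L^1$ norm $O(N^{|\beta|-2})$. Hence
\begin{equation}\label{bern}
[\partial^\beta P_NW]_r\lesssim N^{|\beta|-2}[P_N\Delta W]_r,
\end{equation}
and likewise in $L^\infty$. Taylor's formula and the evenness of $\phi$ give
\begin{equation}\label{tail}
\|W-P_{\leq N}W\|_{L^\infty}\lesssim N^{-2}\|D^2W\|_{L^\infty}.
\end{equation}

\subsection{Oscillatory integral operators at scale $N$}
The next lemma is a variant of the $L^2$ theorem of Asada and Fujiwara \cite{af}.

\begin{lemma}\label{cotlar}
Let $N\geq1$, $M>0$. Let $S$ and $a$ be smooth on $\R^{2d}$, with $S$ real and $a$ bounded. Assume that
\[
|\partial_x\partial_yS+\mathrm{Id}|\leq\tfrac12,\qquad |\partial^\alpha S|\leq C_\alpha N^{|\alpha|-2}\quad(|\alpha|\geq2),
\]
and that $\|\partial^\alpha a\|_{L^2(\mathcal B\times\mathcal B')}\leq C_\alpha MN^{|\alpha|}$ for all $\alpha$ and all balls $\mathcal B,\mathcal B'$ of radius $N$. Then the operator with kernel $e^{iS}a$ has norm at most $CM$, where $C$ depends only on $d$ and the $C_\alpha$.
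\end{lemma}

\begin{proof}
Take a smooth partition of unity $\chi(\cdot-j)$, $j\in\mathbb Z^d$, with $\chi$ compactly supported. Let $T_{jk}$ have kernel $e^{iS}a_{jk}$, where $a_{jk}=\chi(x/N-j)\chi(y/N-k)a$. Its Hilbert--Schmidt norm is $O(M)$, and $T_{jk}T_{j'k'}^*=0$ unless $|k-k'|\lesssim1$.

The phase $\Psi(y)=S(x,y)-S(x',y)$ satisfies $|\nabla\Psi|\geq|x-x'|/2$ and $|\partial^\alpha\Psi|\lesssim|x-x'|N^{|\alpha|-1}$ for $|\alpha|\geq1$. For large $|j-j'|$, after $n$ integrations by parts the kernel of $T_{jk}T_{j'k'}^*$ is bounded by a constant times
\[
|j-j'|^{-n}\sum_{|\alpha|+|\beta|\leq n}N^{-|\alpha|-|\beta|}\int|\partial_y^\alpha a_{jk}(x,y)|\,|\partial_y^\beta a_{j'k'}(x',y)|\,dy.
\]
This function has norm $O(M^2|j-j'|^{-n})$ in $L^2(dx\,dx')$. The same argument applies to $T_{jk}^*T_{j'k'}$, with $j$ and $k$ interchanged. The Cotlar--Stein lemma gives the result.
\end{proof}

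\subsection{Reduction to unit time}
Under (A$_0$), the potential $V$ differs by a bounded function from $P_{\leq1}V$, whose space derivatives of order at least $2$ are all bounded. Hence $U(t,s)$ exists and is unitary; see \cite{fujiwara1} and \cite[Section 4]{nicola}. Set
\begin{equation}\label{scaling}
h=\sqrt{\hbar(t-s)},\qquad W(\tau,z)=\frac{t-s}{\hbar}\,V(s+(t-s)\tau,hz),\quad 0\leq\tau\leq1,
\end{equation}
so that $D^2W(\tau,z)=(t-s)^2(D^2V)(s+(t-s)\tau,hz)$. Here and below $\nabla$, $D^2$, $\partial^\alpha$, $P_N$ act on a potential in the space variables only. We denote by $S_W(x,y)$, $E_W$, $U_W$ the action, parametrix and propagator of $W$ on $[0,1]$ with $\hbar=1$. Then $S(t,s,hx,hy)=\hbar S_W(x,y)$, and the unitary dilation by $h$ conjugates $E(t,s)$ and $U(t,s)$ to $E_W$ and $U_W$.

\section{Short time analysis of the classical paths}

In this section $W\in L^1_{loc}([0,1]\times\rd)$ is real and $|D^2W|\leq1$. Taylor's formula shows that $W(\cdot,0)$ and $\nabla W(\cdot,0)$ are integrable.

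\subsection{Paths and action}
Let $\mathcal G$ be the inverse of $-d^2/d\tau^2$ on $[0,1]$ with Dirichlet conditions. It has norm $1/8$ on $L^\infty$ and maps $L^1$ into $C^1$. The classical path $\gamma_\tau=\gamma_\tau(x,y)$ from $y$ to $x$ is the unique fixed point of the contraction
\begin{equation}\label{fixed}
\gamma\mapsto(1-\tau)y+\tau x+\mathcal G[\nabla W(\cdot,\gamma)].
\end{equation}
The action functional is convex by Poincar\'e's inequality, so $\gamma$ minimizes it. For two such potentials it follows that
\begin{equation}\label{Slip}
|S_W-S_{\tilde W}|\leq\|W-\tilde W\|_{L^\infty}.
\end{equation}
For potentials that are smooth in $z$ and in a parameter $\vartheta$ we have the usual first variation formulas
\begin{equation}\label{variation}
\nabla_xS_W=\dot\gamma_1,\qquad\nabla_yS_W=-\dot\gamma_0,\qquad
\partial_\vartheta S_W=-\int_0^1(\partial_\vartheta W)(\tau,\gamma_\tau)\,d\tau.
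\end{equation}

\begin{lemma}\label{paths}
{\rm(a)} Let $\gamma$ be a classical path, and let the curve $z$ satisfy $|\ddot z+\nabla W(\tau,z)|\leq r$. Then, for $0\leq\tau_0\leq3/4$ and with an absolute constant,
\[
\|\gamma-z\|_{C^1([0,1])}\lesssim|\gamma_{\tau_0}-z(\tau_0)|+|\gamma_1-z(1)|+r.
\]

{\rm(b)} Suppose that, for some $\epsilon\leq1\leq N$,
\begin{equation}\label{symbol}
|\partial^\alpha W|\leq C_\alpha\epsilon N^{|\alpha|-2}\quad\text{for }|\alpha|\geq2.
\end{equation}
Then
\begin{align*}
\|\partial^\alpha_{x,y}(\gamma_\tau-(1-\tau)y-\tau x)\|_{C^1([0,1])}&\lesssim\epsilon N^{|\alpha|-1}\quad(|\alpha|\geq1),\\
|\partial^\alpha_{x,y}(S_W-\tfrac12|x-y|^2)|&\lesssim\epsilon N^{|\alpha|-2}\quad(|\alpha|\geq2).
\end{align*}
\end{lemma}

\begin{proof}
(a) The difference $w=\gamma-z$ satisfies $|\ddot w|\leq|w|+r$. On $[\tau_0,1]$ this gives $\sup|w|\leq|w(\tau_0)|+|w(1)|+\frac18(\sup|w|+r)$. This bounds $w$, and then $\dot w$, on $[\tau_0,1]$. Gronwall's inequality extends the bound to $[0,1]$.

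(b) Apply $\partial^\alpha_{x,y}$ to the fixed point equation. The argument of $\mathcal G$ becomes $D^2W\,\partial^\alpha\gamma$ plus terms $D^{n+1}W\,\partial^{\alpha_1}\gamma\cdots\partial^{\alpha_n}\gamma$ with $n\geq2$, $\alpha_i\neq0$, $\sum\alpha_i=\alpha$. By induction the latter are $O(\epsilon N^{|\alpha|-1})$. Absorbing the first term we get $|\partial^\alpha\gamma|\lesssim N^{|\alpha|-1}$, and then the first estimate. The second follows from \eqref{variation}.
\end{proof}

\subsection{Averages along the flow}

\begin{proposition}\label{average}
Assume \eqref{symbol} with $\epsilon$ small. Let $G\in L^2((0,1)\times\rd)$ have spatial Fourier transform supported in $\mathcal A=\{N/4\leq|k|\leq4N\}$. Let $\mathcal B,\mathcal B'$ be balls of radius $N$, and let $|c|+|\partial_\tau c|\leq1$ on $[0,1]\times\mathcal B\times\mathcal B'$. Then
\[
\Big\|\int_0^1c(\tau,x,y)\,G(\tau,\gamma_\tau(x,y))\,d\tau\Big\|_{L^2(\mathcal B\times\mathcal B')}\lesssim N^{d/2-1}\|G\|_{L^2}.
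\]
\end{proposition}

\begin{proof}
An integration by parts in $\tau$ reduces the statement to the case $c=1$, applied to the functions $\mathbf 1_{\{\tau<\tau_0\}}G$.

By Lemma \ref{paths}(b) the map $(x,y)\mapsto(y,\dot\gamma_0)$ is uniformly bi-Lipschitz. Let $u_0$ be smooth, with compact support in the image of $\mathcal B\times\mathcal B'$ and $\|u_0\|_{L^2}=1$. Let $u(\tau,z,v)$ solve
\[
\partial_\tau u+v\cdot\nabla_zu-\nabla W\cdot\nabla_vu=0,\qquad u(0)=u_0,
\]
and put $\varrho=\int u\,dv$. By Liouville's theorem $\|u(\tau)\|_{L^2}=1$, and the pairing of $u_0$ with $\int G(\tau,\gamma_\tau)d\tau$ equals $\iint G\varrho\,dz\,d\tau$. So it suffices to show that
\begin{equation}\label{rho}
\int_0^1\!\!\int_{\mathcal A}|\hat\varrho(\tau,k)|^2dk\,d\tau\lesssim N^{d-2}.
\end{equation}

Let $(k,\eta)$ be dual to $(z,v)$, write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$, and consider the multiplier
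\[
m(k,\eta)=\phi\Big(\frac{k}{4N}\Big)\phi\Big(\frac\eta N\Big)\frac{k\cdot\eta}{\langle N\eta\rangle}.
\]
It is bounded uniformly in $N$. We have $k\cdot\nabla_\eta(k\cdot\eta/\langle N\eta\rangle)\geq|k|^2\langle N\eta\rangle^{-3}$, and $N^2\langle N\eta\rangle^{-3}\leq1$ for $|\eta|\geq N$. Therefore
\[
k\cdot\nabla_\eta m\geq\tfrac1{16}N^2\mathbf 1_{\mathcal A}(k)\langle N\eta\rangle^{-3}-C.
\]
With the unitary Fourier transform, the equation for $u$ gives
\[
\frac d{d\tau}\langle m(D)u,u\rangle=-\iint(k\cdot\nabla_\eta m)|\hat u|^2dk\,d\eta+\langle[m(D),\nabla W\cdot\nabla_v]u,u\rangle.
\]
The commutator is uniformly bounded on $L^2$. To see this, take the Fourier transform in $v$ and fix $\eta$, which we may assume to satisfy $|\eta|\leq2N$. Then $m(D_z,\eta)$ is the convolution with a kernel $\check m$ such that $\int|z||\check m|\,dz\lesssim N^{-1}$, while $\eta\cdot\nabla W$ has Lipschitz constant at most $2N$. Integrating in $\tau$ we obtain
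\begin{equation}\label{morawetz}
\int_0^1\!\!\int_{\mathcal A}\int\langle N\eta\rangle^{-3}|\hat u|^2\,d\eta\,dk\,d\tau\lesssim N^{-2}.
\end{equation}
By Lemma \ref{paths}(a), $u(\tau)$ is supported in a set $|v-v_0(\tau)|\leq CN$. Thus $\varrho=\int u\psi_\tau\,dv$ with $\psi_\tau(v)=\phi((v-v_0(\tau))/(CN))$. Since $\int|\hat\psi_\tau|^2\langle N\eta\rangle^3d\eta\lesssim N^d$, Parseval's formula, the Cauchy--Schwarz inequality and \eqref{morawetz} give \eqref{rho}.
\end{proof}

\section{Estimates for the parametrix and proof of Theorem \ref{main}}

Sums over $N$ run over $N=2,4,8,\dots$

\begin{proposition}\label{key}
There is $\epsilon_0=\epsilon_0(d)>0$ such that, if $|D^2W|\leq\epsilon\leq\epsilon_0$, then
\[
\|E_W-U_W\|\lesssim\epsilon+\sum_NN^{d-3}m_N,\qquad m_N=\esssup_{0<\tau<1}\,[P_N\Delta W(\tau)]_N,
\]
with a constant depending only on $d$.
\end{proposition}

\begin{proof}
{\it First step: low frequencies.} The potential $W_0=P_{\leq1}W$ satisfies \eqref{symbol} with $N=1$. By \eqref{tail} and Duhamel's formula, $\|U_W-U_{W_0}\|\lesssim\epsilon$.

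Let $S(\tau,x,y)$ and $E(\tau)$ be the action and the parametrix of $W_0$ on $[0,\tau]$. We recall two facts about potentials whose space derivatives of order at least $2$ are bounded (\cite[Section 4]{fujiwara1}, \cite[Section 4]{nicola}). For Schwartz functions $f$ we have $E(\tau)f\to f$ in $L^2$ as $\tau\to0$. Moreover, by the Hamilton--Jacobi equation,
\[
(i\partial_\tau+\tfrac12\Delta-W_0)E(\tau)f=\frac{i/2}{(2\pi i\tau)^{d/2}}\int e^{iS}\Big(\Delta_xS-\frac d\tau\Big)f(y)\,dy.
\]
The scaling \eqref{scaling} turns the operator on the right into the one with kernel
\[
\frac{i}{2\tau(2\pi i)^{d/2}}\,e^{iS_{W'}}(\Delta_xS_{W'}-d),
\]
where $W'$ satisfies \eqref{symbol} with $N=1$ and $\epsilon\tau^2$ in place of $\epsilon$. By Lemmas \ref{paths}(b) and \ref{cotlar} its norm is $O(\epsilon\tau)$. Duhamel's formula gives $\|E_{W_0}-U_{W_0}\|\lesssim\epsilon$.

{\it Second step: one dyadic component.} For $0\leq\vartheta\leq1$ the potential $W^\vartheta=P_{\leq N/2}W+\vartheta P_NW$ satisfies \eqref{symbol}. Let $\gamma$ denote its paths. By \eqref{variation},
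\[
\partial_\vartheta e^{iS_{W^\vartheta}}=-ie^{iS_{W^\vartheta}}a,\qquad a(x,y)=\int_0^1P_NW(\tau,\gamma_\tau(x,y))\,d\tau.
\]
By the chain rule and Lemma \ref{paths}(b), $\partial^\alpha a$ is a finite sum of terms
\begin{equation}\label{terms}
\int_0^1c\,(\partial^\beta P_NW)(\tau,\gamma_\tau)\,d\tau,\qquad|c|+|\partial_\tau c|\lesssim N^{|\alpha|-|\beta|}.
\end{equation}
Let $\mathcal B,\mathcal B'$ be balls of radius $N$ and let $\gamma^0$ be the path joining their centers. On $\mathcal B\times\mathcal B'$ we have $\|\gamma-\gamma^0\|_{C^1}\leq CN$. Choose a Schwartz function $\psi$ with $\psi\geq1$ on $\{|z|\leq C\}$ and $\hat\psi$ supported in $\{|k|\leq1/4\}$, and put
\[
G(\tau,z)=\psi((z-\gamma^0_\tau)/N)\,\partial^\beta P_NW(\tau,z).
\]
This function has frequencies in $\mathcal A$, and $\|G\|_{L^2}\lesssim N^{d/2+|\beta|-2}m_N$ by \eqref{bern}. We estimate \eqref{terms} by Proposition \ref{average}, with this $G$ and the weight $c/\psi((\gamma_\tau-\gamma_\tau^0)/N)$. We find
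\[
\|\partial^\alpha a\|_{L^2(\mathcal B\times\mathcal B')}\lesssim N^{|\alpha|}N^{d-3}m_N.
\]
Lemma \ref{cotlar} and an integration in $\vartheta$ now give
\[
\|E_{P_{\leq N}W}-E_{P_{\leq N/2}W}\|\lesssim N^{d-3}m_N.
\]
By \eqref{tail} and \eqref{Slip}, $E_{P_{\leq N}W}f\to E_Wf$ pointwise for $f\in L^1\cap L^2$. We sum over $N$ and conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta\leq1$ with $\delta^2\|D^2V\|_{L^\infty}\leq\epsilon_0$, and let $t-s\leq\delta$. For the potential \eqref{scaling} we have $h\leq1$ and
\begin{equation}\label{mN}
m_N\leq(t-s)^2\esssup_{t'\in\R}\,[P_{N/h}\Delta V(t')]_{Nh}.
\end{equation}
Proposition \ref{key} and \eqref{LP} give $\|E(t,s)-U(t,s)\|\lesssim(t-s)^2\Sigma(h)$, where
\[
\Sigma(h)=1+\sum_NN^{d-3}\min\big\{1,\ h^\kappa N^{-\kappa}+h^{\kappa-d/2}N^{-\kappa-d/2}\big\}.
\]
In case (i), $\Sigma(h)\lesssim1$: use the first entry of the minimum if $d\leq2$, and the second if $\kappa\geq d/2$, recalling that $\kappa>d-3$.

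In case (ii) put $N_0=h^{-(d-2\kappa)/(d+2\kappa)}$, so that the last term in the minimum is $(N_0/N)^{\kappa+d/2}$. Then $\Sigma(h)\lesssim1+\sum_{N\leq2N_0}N^{d-3}$. This is $O(1+|\log h|)$ for $d=3$, $O(h^{-1/3})$ for $d=4$, and $O(h^{-2/9})$ for $d=5$. In all three cases
\[
\|E(t,s)-U(t,s)\|\lesssim\hbar^{-1/6}(t-s)^{11/6}.
\]

Finally, as in \cite{fujiwara2}, put $r_j=\|E(t_j,t_{j-1})-U(t_j,t_{j-1})\|$ and expand the product defining $E(\Omega,t,s)$. Since $U$ is unitary,
\[
\|E(\Omega,t,s)-U(t,s)\|\leq\prod_j(1+r_j)-1\leq\Big(\sum_jr_j\Big)\exp\Big(\sum_jr_j\Big).
\]
Both assertions follow.
\end{proof}

\begin{remark}\label{rem:dini}
Let $d\geq3$ and assume (A$_0$). Suppose that the space derivatives of $V$ of order $d-1$ have, uniformly in time, a modulus of continuity $\mathfrak m$ with $\int_0^1\mathfrak m(r)\,dr/r<\infty$. Then \eqref{mN} gives $N^{d-3}m_N\lesssim(t-s)^2\mathfrak m(1/N)$, so \eqref{rate} holds. In particular it holds if the space derivatives of orders $2,\dots,d$ are bounded. We do not know whether the Dini condition is the weakest possible condition on $\mathfrak m$.
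\end{remark}

\begin{remark}\label{rem:hessian}
For $\kappa\leq d/2$ the Sobolev condition alone does not ensure uniqueness of the classical paths. The functions $n^{-1/2}|x|^2\sum_{j=1}^n\phi(2^jx)$ have Hessians bounded in $H^{d/2}$, by almost orthogonality, and they equal $n^{1/2}|x|^2$ near $0$. For a sum of widely spaced translates of them, uniqueness fails on arbitrarily short time intervals.
\end{remark}

\section{An exactly solvable Hamiltonian flow}

Let $d\geq3$. We write $y=(y_1,y')$, and $e_1,\dots,e_d$ for the standard basis. In this section $O(y_1^n)$ means $y_1^n$ times a smooth function, and similarly for other variables. Put $I=[3/5,7/10]$.

\begin{proposition}\label{model}
For every $0<\epsilon\leq1$ there are a real smooth potential $K$ and a vector $\zeta\in\rd$ with $\zeta_1\geq1$ having the following properties. The support of $K$ lies in $[1/4,7/8]\times\{|z|\leq1/40\}$, $\nabla K(\tau,0)=0$, and $|D^2K|\leq\epsilon$. There are smooth functions $k,l:I\to\rd$ and $a(\tau,x)$ such that, for $\tau\in I$ and $(x,y)$ near $0$, the paths of $K$ satisfy
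\begin{gather}
S_K(x,y)+k(\tau)\cdot\gamma_\tau(x,y)=a(\tau,x)+\tfrac12|y|^2+\zeta\cdot y+O(y_1^2),\label{id1}\\
k(\tau)\cdot\dot\gamma_\tau(x,y)+l(\tau)\cdot\gamma_\tau(x,y)=O(y_1).\label{id2}
\end{gather}
\end{proposition}

Identity \eqref{id1} says that, near $y_1=0$, a plane wave in the potential can cancel the coupling between $x$ and $y$ in the kernel. Identity \eqref{id2} makes the cancellation persist for long enough.

\subsection{Realizable canonical maps}
We describe the tangent line of a curve $z(\tau)$ by its positions at times $0$ and $1$, namely $y=z-\tau\dot z$ and $x=z+(1-\tau)\dot z$. These are canonical coordinates, in which the motion in a potential $K$ has Hamiltonian $K(\tau,(1-\tau)y+\tau x)$.

Fix $\epsilon'>0$, and let $J\Subset(0,1)$ be an open interval. Consider a real $K\in C_c^\infty(J\times\rd)$ with
\[
K(\tau,0)=0,\qquad\nabla K(\tau,0)=0,\qquad|D^2K(\tau,0)|\leq\epsilon'.
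\]
Its \emph{transition map} is the germ at $0$ of the map that sends the tangent line of a trajectory before $J$ to its tangent line after $J$. Such germs are called \emph{realizable on} $J$. Using consecutive intervals, we can compose them. Replacing $K$ by $\phi(z/r)K$, with $r$ small, does not change the germ and gives $|D^2K|\leq C(d)\epsilon'$ everywhere. So we take $\epsilon'=\epsilon/C(d)$, and we only specify potentials near $z=0$.

\begin{lemma}\label{linear}
Given $J$, every linear symplectic map close enough to the identity is realizable on $J$.
\end{lemma}

\begin{proof}
Let $|e|=1$ and $K=\frac12b(\tau)(e\cdot z)^2$. The transition map lies in the copy $\Gamma_e$ of $SL_2(\R)$ that acts on $(e\cdot y,e\cdot x)$. Its differential with respect to $b$, at $b=0$, corresponds to the quadratic Hamiltonian
\[
\frac12\int b(\tau)\big((1-\tau)e\cdot y+\tau e\cdot x\big)^2d\tau,
\]
which is an arbitrary quadratic form in $e\cdot y$, $e\cdot x$. By the inverse function theorem, on any given subinterval of $J$ we can realize a neighborhood of the identity in $\Gamma_e$.

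As $e$ varies, the span of these forms contains all $y_iy_j$ and $x_ix_j$, and their Poisson brackets give all $x_iy_j$. So they generate the symplectic Lie algebra. By the local form of Chow's theorem \cite[Chapter 2]{montgomery}, there are one-parameter subgroups $g_1,\dots,g_n$ of the groups $\Gamma_e$ such that, for every $r>0$, the products $g_1(s_1)\cdots g_n(s_n)$ with $|s_i|<r$ cover a neighborhood of the identity. Divide $J$ into $n$ parts and take $r$ small.
\end{proof}

We now use the canonical coordinates
\[
q=(y_1,x_2,\dots,x_d),\qquad p=(x_1,-y_2,\dots,-y_d).
\]
Given a germ of diffeomorphism $\Phi$ fixing $0$ and a function $B(q)$ with $\nabla B(0)=0$, we denote by $[\Phi,B]$ the canonical map $(q,p)\mapsto(\hat q,\hat p)$ defined by
\begin{equation}\label{PhiB}
\hat q=\Phi(q),\qquad\hat p\cdot d\hat q-p\cdot dq=dB.
\end{equation}
When such maps are composed, the functions $B$ are added, each evaluated at the current value of $q$.

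To each coordinate $z_j$ we attach new variables $(\theta,u)$ by
\begin{gather*}
u=z_j/\lambda(\tau),\\
(\lambda,\theta)=\Big(-\tau,1-\frac1\tau\Big)\text{ if }j=1,\qquad
(\lambda,\theta)=\Big(1-\tau,\frac\tau{1-\tau}\Big)\text{ if }j\geq2.
\end{gather*}
In both cases $d\theta/d\tau=\lambda^{-2}$, and along any curve
\begin{equation}\label{appell}
u=\theta q_j-p_j,\qquad\frac{du}{d\theta}=q_j,\qquad\frac{d^2u}{d\theta^2}=\lambda^3\ddot z_j.
\end{equation}
For $a,c\in\R$ consider the germ at $s=0$
\[
f_{a,c}(s)=s+a\big(\log(1+cs)-cs\big).
\]

\begin{lemma}\label{log}
Let $[\theta_-,\theta_+]$ correspond to $\overline J$ for the coordinate $j$. Let $a\in\R$, and let $c(\theta)$ be smooth and constant near each endpoint. Put $Q(\theta,w)=f_{a,c(\theta)}^{-1}(w)$. Then $[\Phi,B]$ is realizable on $J$, where $\Phi$ replaces $q_j=Q(\theta_-,w)$ by $Q(\theta_+,w)$ and fixes the other coordinates, and
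\begin{equation}\label{kick}
B=\frac12\int_{\theta_-}^{\theta_+}\theta\,\partial_\theta(Q^2)\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
In this proof primes denote derivatives in $\theta$. For an unknown $g(\theta,u)$ put
\[
A=1-ac,\qquad D=1-c'u+cg,\qquad Z=(D-1)g_u-(cg)_\theta,
\]
and consider the first order quasilinear problem
\begin{equation}\label{pde}
g_u+c''u+AZ=0,\qquad g(\theta,0)=0.
\end{equation}
The coefficient of $g_u$ equals $1$ on $u=0$. The method of characteristics therefore gives a unique smooth solution for $|u|$ small. By \eqref{pde}, $g_u(\theta,0)=0$, so $g$ and $Z$ are $O(u^2)$. By uniqueness they vanish near the points $(\theta_\pm,0)$. In view of \eqref{appell}, the equation
\[
u''=aZ(\theta,u)
\]
is Newton's equation for a potential that is $O(z_j^3)$ and is supported in $J$ in time. We compute its transition map.

Along a solution, \eqref{pde} gives
\[
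(cu'+D)'=g_u\,(cu'+D),\qquad(Au'-A'u)'=-ag_u.
\]
Indeed, the differences between the two sides are $-1$ and $a$ times $g_u+c''u+AZ$, respectively. Hence
\[
w=Au'-A'u+a\log(cu'+D)
\]
is a first integral. Solve this relation as $u'=\mathcal Q(\theta,u,w)$. We have $\mathcal Q=Q(\theta,w)$ when $u=0$, and also when $\theta$ is near $\theta_\pm$. Since $u'=q_j$, this gives the formula for $\Phi$.

Next, $\mathcal Q_\theta+\mathcal Q\mathcal Q_u=aZ$ does not depend on $w$, so that $\partial_\theta\mathcal Q_w+\partial_u(\mathcal Q\mathcal Q_w)=0$. Therefore
\[
\int_0^u\mathcal Q_w(\theta,\tilde u,w)\,d\tilde u-\int_{\theta_-}^\theta(QQ_w)(\tilde\theta,w)\,d\tilde\theta
\]
is another first integral. At $\theta_\pm$ its first term is $(\theta Q-p_j)Q_w$. Thus the increment of $p_jQ_w$ is $[\theta QQ_w]_{\theta_-}^{\theta_+}-\int QQ_w\,d\theta=dB/dw$, which is \eqref{PhiB}.
\end{proof}

Letting $c(\theta)$ go from $c$ to $0$, or from $0$ to $c$, we can apply $f_{a,c}$ or its inverse to any $q_j$, with some $B=B(q_j)$. No smallness of $a$ or $c$ is required. In particular we can apply
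\[
\ell_c(s)=f_{1/c,c}(s)=c^{-1}\log(1+cs)\quad\text{and}\quad\ell_c^{-1}(s)=c^{-1}(e^{cs}-1).
\]

\begin{lemma}\label{mult}
Let $j\neq2$, fix a sign, and let $\Phi$ multiply $q_j$ by $e^{\pm q_2}$ and fix the other coordinates. On every $J$ we can realize $[\Phi,B]$ for some $B=B_0(q')+O(q_1^2)$.
\end{lemma}

\begin{proof}
For any $\beta\neq0$, $\Phi$ is the result of the following six moves:
\[
\begin{array}{lll}
(1)\ q_j\to\ell_{1/\beta}(q_j),&(2)\ q_j\to q_j\pm\beta q_2,&(3)\ q_j\to\ell_{1/\beta}^{-1}(q_j),\\[2pt]
(4)\ q_2\to\ell_{\pm1}^{-1}(q_2),&(5)\ q_j\to q_j\mp\beta q_2,&(6)\ q_2\to\ell_{\pm1}(q_2).
\end{array}
\]
The first three produce $e^{\pm q_2}q_j+\beta(e^{\pm q_2}-1)$, and the last three remove the second summand. We first allot a subinterval to each move. We then take $\beta$ so small that Lemma \ref{linear} applies to the linear moves. For $j\geq3$ we realize these with $B=0$. The total $B$ then depends only on $q'$, as required.

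Let $j=1$, and measure time by the variable $\theta$ attached to $z_1$. We realize each linear move with $B=\frac12\theta^*(\hat q_1^2-q_1^2)$, where $\theta^*$ is the midpoint of its subinterval. This is still a linear map that tends to the identity as $\beta\to0$. Define $Q(\theta;q_1,q_2)$ to be the function of Lemma \ref{log} during (1) and (3), to jump from the old to the new value of the first coordinate at $\theta^*$ during (2) and (5), and to be constant otherwise. By \eqref{kick}, the total $B$ is the Stieltjes integral $\frac12\int\theta\,d(Q^2)$ plus a function of $q_2$.

To remove the part of $B$ that is linear in $q_1$, divide the $\theta$-interval into three parts with lengths in the ratio $1:1:2$, and take $\beta$ small enough for all three. In the first part perform the six moves, and let $\mathcal J(q_1,q_2)$ be the integral of $Q^2$ over it. In the second part undo them, reflecting the subintervals and the functions $c(\theta)$, so that $Q$ retraces its course. In the third part repeat the first at half speed, conjugated by $q_1\to-q_1$. This is possible because $-f_{a,c}(-s)=f_{-a,-c}(s)$, and it yields the same map $\Phi$.

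The net result is $[\Phi,B]$. After an integration by parts, $B$ equals
\[
\tfrac12\big(\theta_+e^{\pm2q_2}-\theta_-\big)q_1^2-\mathcal J(q_1,q_2)-\mathcal J(-q_1,q_2)
\]
plus a function of $q_2$. This is even in $q_1$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{model}}
Let $0<\nu\leq1$ be a small number, to be fixed in the second step, and put $\zeta=\nu^{-1}e_1+e_2$.

\smallskip
{\it First step: the nonlinear part.} On $(1/4,1/2)$ we realize a map $[\Phi,B]$ with
\begin{gather*}
\hat q_2=\log(1+q_2),\qquad\hat q_1=e^{\hat q_2}q_1,\qquad\hat q_j=e^{-\hat q_2}q_j\quad(j\geq3),\\
B=\nu^{-1}\hat q_1\big(e^{-\hat q_2}-1+\hat q_2\big)+B_0(\hat q')+O(q_1^2).
\end{gather*}
Lemmas \ref{log} and \ref{mult} give this map without the first term of $B$. To add that term, take $\beta>0$ small and apply successively
\[
q_2\to w=1-e^{-q_2},\qquad[\mathrm{Id},-\beta q_1q_2],\qquad q_2\to f_{-1/(\nu\beta),-1}(q_2),\qquad[\mathrm{Id},\beta q_1q_2].
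\]
Then undo the two changes of $q_2$. The point $q$ is restored. Apart from a function of $q_2$, the amount added to $B$ is
\[
-\nu^{-1}q_1\big(\log(1-w)+w\big)=\nu^{-1}q_1(e^{-q_2}-1+q_2),
\]
as desired.

The part of $K$ acting after $\tau=1/2$ will have the identity as transition map. So the path from $y$ to $x$ has a tangent line of the form $(y,X)$ at $\tau=0$, and $(Y,x)$ at both $\tau=1/2$ and $\tau=1$. In these terms $q=(y_1,X')$, $p=(X_1,-y')$, $\hat q=(Y_1,x')$, $\hat p=(x_1,-Y')$. In particular
\begin{equation}\label{Y1}
Y_1=e^{x_2}y_1,\qquad X_2=e^{x_2}-1,\qquad X_j=e^{x_2}x_j\quad(j\geq3).
\end{equation}
Put $\sigma(x,y)=x_1Y_1+X'\cdot y'-B$. By \eqref{PhiB}, $d\sigma=Y\cdot dx+X\cdot dy$. By \eqref{variation}, $\nabla_xS_K=x-Y$ and $\nabla_yS_K=y-X$. Hence $S_K=\frac12|x|^2+\frac12|y|^2-\sigma$ up to a constant. From \eqref{Y1} and the formula for $B$,
\[
\sigma=\Xi(x)\cdot y-B_0(x')+O(y_1^2),\qquad\Xi(x)=e^{x_2}\big(x+(1-x_2)\zeta\big)-\zeta.
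\]
Since $\zeta_2=1$, we have $(\zeta\cdot\nabla)\Xi=\Xi+\zeta$. As $Y=\nabla_x\sigma$, we conclude that
\begin{equation}\label{id0}
S_K+\zeta\cdot Y=a_0(x)+\tfrac12|y|^2+\zeta\cdot y+O(y_1^2)
\end{equation}
for some smooth function $a_0$.

\smallskip
{\it Second step: the quadratic part.} Choose $g$ with $g-1\in C_c^\infty(1/2,3/4)$ and $\tau(1-\tau)\dot g=-1$ on $I$. Define $g_1,g_2$ by $g_1+g_2=g$ and $g_2-g_1=1+\tau(1-\tau)\dot g$, and put
\[
\mathbf u=\tau(e_1+\nu g_1e_2),\qquad\mathbf v=(1-\tau)(e_2-\nu g_2e_1).
\]
A direct computation gives
\begin{gather*}
\dot{\mathbf u}\cdot\mathbf v-\mathbf u\cdot\dot{\mathbf v}=\nu\big(g_1-g_2+\tau(1-\tau)\dot g\big)=-\nu,\\
\mathbf u\cdot\mathbf v=\nu\tau(1-\tau)(g_1-g_2)=0\quad\text{on }I.
\end{gather*}
For small $\nu$ define a matrix $H(\tau)$ by $H\mathbf u=-\ddot{\mathbf u}$, $H\mathbf v=-\ddot{\mathbf v}$, and $He_j=0$ for $j\geq3$. It is symmetric because the Wronskian of $\mathbf u$ and $\mathbf v$ is constant. It is supported in $(1/2,3/4)$ and has size $O(\nu)$. We take $K=\frac12H(\tau)z\cdot z$ on $(1/2,3/4)$, and on $(3/4,7/8)$ we realize the inverse of the resulting transition map. By Lemma \ref{linear}, this is possible for small $\nu$.

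For $\tau\in I$, $\gamma_\tau$ is a linear function of $(Y,x)$. The data $(e_2-\nu e_1,0)$ give the solution $\mathbf v$, and the data $(e_j,0)$, $j\geq3$, give $(1-\tau)e_j$. These solutions are orthogonal to $\mathbf u$ on $I$, and the corresponding vectors $Y$ span $\zeta^\perp$. For the data $(e_1,0)$ we have $\mathbf u\cdot\gamma_\tau=\tau(1-\tau)+O(\nu)\neq0$. Hence there are smooth functions $\mu:I\to\R$ and $\xi:I\to\rd$ such that
\[
\mu(\tau)\,\mathbf u(\tau)\cdot\gamma_\tau=\zeta\cdot Y+\xi(\tau)\cdot x.
\]
Put $k=\mu\mathbf u$ and $l=-\mu\dot{\mathbf u}$. Then \eqref{id1} follows from \eqref{id0}. The Wronskian $\dot{\mathbf u}\cdot\gamma-\mathbf u\cdot\dot\gamma$ is constant on $[1/2,3/4]$ and equals $Y_1$ at $\tau=1/2$. Therefore $k\cdot\dot\gamma+l\cdot\gamma=-\mu e^{x_2}y_1$, which is \eqref{id2}. A final cutoff near $z=0$ gives the required support and the bound on $D^2K$. \qed

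\section{The critical regularity and proof of Theorem \ref{sharp}}

\begin{proposition}\label{large}
Let $d\geq3$. For every small $\epsilon>0$ and every $M>0$ there is a real $W\in C_c^\infty((0,1)\times\rd)$ such that $|\partial^\alpha W|\leq\epsilon$ for $2\leq|\alpha|\leq d-1$, and $\|E_W\|>M$.
\end{proposition}

\begin{proof}
Take $K,\zeta,k,l$ from Proposition \ref{model}, with $\epsilon/2$ in place of $\epsilon$. We shall choose, in this order, small numbers $\rho,b,\eta$ and large powers of two $R_0,L$. Constants may depend on $K,\zeta,k,l$, but never on $L$ or on the indices $R,n,j$ below.

\smallskip
{\it First step: the potential.} Consider the pairs $\iota=(R,n)$, where $R\in[R_0,L]$ is a power of two, $n\in\{0\}\times\mathbb Z^{d-1}$, and $R|n|\leq L$. Put
\[
z_\iota(\tau)=(1-\tau)Rn+\tau R\zeta,\qquad K_\iota(\tau,z)=R^2K\Big(\tau,\frac{z-z_\iota(\tau)}R\Big).
\]
For $1/4\leq\tau\leq7/8$, two different lines $z_\iota$, $z_{\iota'}$ are at least $\max(R,R')/8$ apart. This is clear if $R=R'$, and otherwise it follows by looking at the first coordinate. So the tubes
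\[
\mathcal T_\iota=\{(\tau,z):1/4\leq\tau\leq7/8,\ |z-z_\iota(\tau)|\leq R/20\}
\]
are disjoint, and $K_\iota$ is supported in $\mathcal T_\iota$.

For each $R$ choose $R$ disjoint intervals $[\tau_j,\tau_j+b/R]\subset I$, $j=1,\dots,R$. Fix $\psi\in C_c^\infty(0,1)$ with $\psi\geq0$ and $\int\psi=1$. Define
\begin{align*}
\psi_j(\tau)&=\psi(R(\tau-\tau_j)/b),\\
\varphi_{\iota j}(\tau,z)&=R\big(k(\tau_j)+(\tau-\tau_j)l(\tau_j)\big)\cdot(z-z_\iota(\tau)),\\
H_{\iota j}(\tau,z)&=\eta R^{1-d}\,\psi_j(\tau)\,\phi\Big(\frac{z-z_\iota(\tau)}{\rho R}\Big)\cos\big(\varphi_{\iota j}(\tau,z)+\vartheta_{\iota j}\big),
\end{align*}
where the $\vartheta_{\iota j}$ are independent random angles, uniformly distributed on the circle. Let
\[
W^\vartheta=\sum_\iota\Big(K_\iota+\sum_jH_{\iota j}\Big).
\]
The $H_{\iota j}$ have disjoint supports, each contained in the corresponding $\mathcal T_\iota$. If $\rho R_0\geq1$ they satisfy $|\partial^\alpha H_{\iota j}|\lesssim\eta R^{|\alpha|+1-d}$. Also $|D^2K_\iota|\leq\epsilon/2$ and $|\partial^\alpha K_\iota|\lesssim R^{2-|\alpha|}$. Thus every $W^\vartheta$ satisfies the required bounds if $\eta$ is small and $R_0$ is large.

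We test all these potentials on the same function
\[
f(y)=e^{-i|y|^2/2}\,\mathbf 1_{\{|y_1|\leq b,\ |y'|\leq2L\}},\qquad\|f\|_{L^2}^2\lesssim L^{d-1}.
\]
Let $c_{\iota j}(x)=\mathbb E\,[e^{-i\vartheta_{\iota j}}E_{W^\vartheta}f(x)]$. By Bessel's inequality,
\begin{equation}\label{bessel}
\mathbb E\,\|E_{W^\vartheta}f\|_{L^2}^2\geq\sum_{\iota,j}\|c_{\iota j}\|_{L^2}^2.
\end{equation}

{\it Second step: localization.} Fix $\iota$, $j$, and $x$ with $|x-R\zeta|\leq\rho^2R$. Let $\gamma^\vartheta$ and $\gamma$ be the paths from $y$ to $x$ for $W^\vartheta$ and for $K_\iota$. On the line $z_\iota$ we have $\nabla K_\iota=0$ and $|\nabla W^\vartheta|\leq1\leq\rho R$. We can thus compare both paths with $z_\iota$ by Lemma \ref{paths}(a).

If $y\in\operatorname{supp}f$ and $\gamma^\vartheta$ meets the support of $H_{\iota j}$, that lemma shows that $y$ belongs to
\[
\mathcal Y=\{y\in\operatorname{supp}f:|y-Rn|\leq C_1\rho R\},
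\]
with an absolute constant $C_1\geq1$. Conversely, for $y\in\mathcal Y$ both paths stay within $C\rho R$ of $z_\iota$. If $\rho$ is small they meet no other tube, so $\gamma^\vartheta$ and $S_{W^\vartheta}(x,y)$ are the path and the action of $K_\iota+\sum_{j'}H_{\iota j'}$. By \eqref{Slip} and Lemma \ref{paths}(a),
\begin{equation}\label{close}
|S_{W^\vartheta}-S_{K_\iota}|\lesssim\eta,\qquad|\gamma^\vartheta-\gamma|\lesssim\eta R^{2-d}\leq\eta/R\qquad(y\in\mathcal Y).
\end{equation}
Here we have used $d\geq3$.

An integration by parts in $\vartheta_{\iota j}$ gives
\[
\mathbb E\,[e^{-i\vartheta_{\iota j}}e^{iS_{W^\vartheta}}]=\mathbb E\,[e^{-i\vartheta_{\iota j}}e^{iS_{W^\vartheta}}\partial_{\vartheta_{\iota j}}S_{W^\vartheta}].
\]
We compute the derivative by \eqref{variation}; it vanishes for $y\in\operatorname{supp}f\setminus\mathcal Y$. Using \eqref{close} and $\mathbb E\,[e^{-i\vartheta}\sin(\varphi+\vartheta)]=e^{i\varphi}/(2i)$, we obtain
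\begin{equation}\label{coefficient}
c_{\iota j}(x)=\frac{\eta R^{1-d}}{2i(2\pi i)^{d/2}}\int_{\mathcal Y}\int\psi_j(\tau)\Big[\phi\Big(\frac{\gamma_\tau-z_\iota(\tau)}{\rho R}\Big)e^{i\Theta}+O(\eta)\Big]d\tau\,dy,
\end{equation}
where $\Theta=S_{K_\iota}(x,y)-\frac12|y|^2+\varphi_{\iota j}(\tau,\gamma_\tau)$.

\smallskip
{\it Third step: the phase is almost constant.} Put $\tilde x=x-R\zeta$ and $\tilde y=y-Rn$, so that $\tilde y_1=y_1$. The curve $(\gamma-z_\iota)/R$ is the path of $K$ from $\tilde y/R$ to $\tilde x/R$, and
\[
S_{K_\iota}(x,y)=R^2S_K(\tilde x/R,\tilde y/R)+R(\zeta-n)\cdot(\tilde x-\tilde y)+\tfrac12R^2|\zeta-n|^2.
\]
For small $\rho$ we can apply Proposition \ref{model}. By \eqref{id1}, the part of $\Theta|_{\tau=\tau_j}$ that depends on $y$ is
\[
\tfrac12|\tilde y|^2+R\zeta\cdot\tilde y-R(\zeta-n)\cdot\tilde y-\tfrac12|y|^2+O(y_1^2)=-\tfrac12R^2|n|^2+O(b^2).
\]
By \eqref{id2}, $\partial_\tau\Theta=O(R|y_1|)=O(Rb)$ at $\tau=\tau_j$. Moreover $\partial_\tau^2\Theta=O(R^2)$. Since $|\tau-\tau_j|\leq b/R$ in \eqref{coefficient}, we have there
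\[
\Theta=\Theta_{\iota j}(x)+O(b^2),
\]
with a real $\Theta_{\iota j}(x)$ independent of $y$ and $\tau$.

The factor $\phi$ in \eqref{coefficient} is nonnegative. For small $\rho$ it equals $1$ when $|\tilde y|\leq\rho^2R$, by Lemma \ref{paths}(a). If $R_0$ is large, these $y$ fill a proportion $\gtrsim\rho^{d-1}$ of $\mathcal Y$. We fix $\rho$, and then take $b^2$ and $\eta$ much smaller than $\rho^{d-1}$, so that the main term in \eqref{coefficient} dominates. Since $\int\psi_j\,d\tau=b/R$, and allowing constants to depend on $\rho,b,\eta$ from now on, we get
\[
|c_{\iota j}(x)|\gtrsim R^{1-d}\cdot R^{d-1}\cdot R^{-1}\quad\text{for }|x-R\zeta|\leq\rho^2R.
\]
Hence $\|c_{\iota j}\|_{L^2}^2\gtrsim R^{d-2}$.

For each $R$ there are $R$ values of $j$ and $\gtrsim(L/R)^{d-1}$ values of $n$. By \eqref{bessel},
\[
\mathbb E\,\|E_{W^\vartheta}f\|_{L^2}^2\gtrsim\sum_{R_0\leq R\leq L}(L/R)^{d-1}R^{d-1}\gtrsim\log(L/R_0)\,\|f\|_{L^2}^2.
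\]
For large $L$, some choice of $\vartheta$ therefore gives $\|E_{W^\vartheta}\|>M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $s_n=2^{-n}$ and $t_n=2^{1-n}$, $n\geq2$.

(i) Fix $n$ and $m\geq1$. Apply Proposition \ref{large} with $\epsilon$ small in terms of $n$ and $\hbar$, and invert the scaling \eqref{scaling}. We obtain $V_{nm}\in C_c^\infty((s_n,t_n)\times\rd)$, with $|\partial^\alpha V_{nm}|\leq1/d$ for $2\leq|\alpha|\leq d-1$, whose parametrix satisfies
\begin{equation}\label{witness}
|\langle E(t_n,s_n)f_{nm},g_{nm}\rangle|>m
\end{equation}
for some $f_{nm},g_{nm}\in C_c^\infty(\rd)$ of norm $1$ in $L^2$. The spatial support of $V_{nm}$, and all its classical paths from $\operatorname{supp}f_{nm}$ to $\operatorname{supp}g_{nm}$, lie in some ball. Translate these data so that the balls are at mutual distance at least $1$, and let $V=\sum_{n,m}V_{nm}$.

The sum is locally finite, so $V$ is smooth, and it has the stated bounds. By uniqueness, the paths of $V$ from $\operatorname{supp}f_{nm}$ to $\operatorname{supp}g_{nm}$ are those of $V_{nm}$. Thus \eqref{witness} holds for $V$ and every $m$, and $E(t_n,s_n)$ is unbounded.

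(ii) By Proposition \ref{large}, choose $W_n\in C_c^\infty((0,1)\times\rd)$ with $|D^2W_n|\leq4^{-n}$ and $\|E_{W_n}\|>n$. On $[s_n,t_n]$ define $V$ by inverting \eqref{scaling} with $W=W_n$ and $\hbar=\hbar_n$, and put $V=0$ at all other times. On $[s_n,t_n]$ we have
\[
D^2V(t,x)=4^n(D^2W_n)(2^n(t-s_n),x/h_n),\qquad h_n=(2^{-n}\hbar_n)^{1/2}.
\]
This is bounded by $1$, and its $H^\kappa$ norm is at most $C_nh_n^{d/2-\kappa}$. Since $\kappa<d/2$, we can choose $\hbar_n$ so small that this norm and $|V|$ are at most $1$. Then $V$ satisfies (A$_\kappa$), and $\|E(t_n,s_n)\|>n$ for $\hbar=\hbar_n$.

Apply Theorem \ref{main}(ii) with $\hbar=\hbar_n$. We can subdivide $[0,s_n]$ and $[t_n,1]$ with mesh at most $2^{-n}$, and so finely that both products are within $1/2$ of a unitary operator. Their inverses then have norm at most $2$. Together with $[s_n,t_n]$, these subdivisions form a subdivision $\Omega_n$ of $[0,1]$ with $\omega(\Omega_n)=2^{-n}$ and $\|E(\Omega_n,1,0)\|\geq n/4$.
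\end{proof}

\end{document}
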